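\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{nothing}[subsubsection]{}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}

\title{Holomorphically Rigid Fano Cones and Pham-Brieskorn Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an affine cone, of any dimension, over a log Fano variety with $\alpha$-invariant $\alpha>1$. We prove that if the index of the polarization is at most $(\alpha-1)^2/\big(31(\alpha+1)^{3/2}\big)$, then every \emph{holomorphic} automorphism of $X$ is algebraic and preserves the grading. The condition $\alpha>1$ cannot be weakened to $\alpha\geq1$. For example, the full group of biholomorphisms of $\{x_0^2+x_1^3+x_2^7+x_3^{43}+x_4^{1805}=0\}$ is $\C^*$.
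\end{abstract}

\section*{Introduction}

An affine variety is \textit{rigid} when the additive group cannot act on it non-trivially. A conjecture originating in \cite{KZ,FZ} predicts that the Pham-Brieskorn hypersurface
$$X_{a_0,\dots,a_n}=\Spec B_{a_0,\dots,a_n}=\{x_0^{a_0}+\dots+x_n^{a_n}=0\}$$
is rigid unless some exponent is $1$ or two exponents are $2$. Chitayat and Dubouloz \cite{CD} proved it for $n=3$, and showed that in every dimension the problem comes down to cones over Fano varieties. See \cite{Ch} for a recent survey.

One studies rigidity in order to determine automorphism groups, and over $\C$ this leads to a stronger question. We call a cone \textit{holomorphically rigid} if every biholomorphism of it onto itself commutes with the $\C^*$-action. All these maps are then graded algebraic automorphisms. A holomorphically rigid cone is rigid, but the converse fails. The cone $X_{3,3,3,3}$ is rigid by \cite{CPW}, and yet it has transcendental automorphisms (Example \ref{cubic}).

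The classical theorems that force a holomorphic map to be algebraic, due to Kobayashi--Ochiai \cite{KO} and Sakai \cite{Sa}, need a target of (logarithmic) general type. They say nothing about cones over Fano varieties, a class which contains $\C^n$ with its huge automorphism group \cite{FK}. For such cones, the standard obstruction to \emph{algebraic} automorphisms is the $\alpha$-invariant. If $\alpha\geq1$ there is no anticanonical polar cylinder, so the cone is rigid \cite{KPZ,CPPZ}. A similar condition makes the algebraic automorphisms of an affine Fano variety extend to its completion \cite{CDP}. These are arguments of Noether--Fano type. They start from a divisor or a linear system, and a transcendental map provides neither. We show that the $\alpha$-invariant nevertheless controls all holomorphic automorphisms, with no assumption on their growth.

A \textit{Fano cone} is a normal affine cone with klt singularities. Its \textit{index} $r$ is the number for which the log anticanonical class of the base is $r$ times the polarization, and $\alpha(X)$ is Tian's invariant of the base. Precise definitions are given in Subsection \ref{cones}.

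\begin{maintheorem}
Let $X$ be a Fano cone of dimension $n\geq2$ and index $r$. Suppose that $\alpha(X)\geq\alpha>1$ and that
$$r\ \leq\ \frac{(\alpha-1)^2}{31\,(\alpha+1)^{3/2}}.$$
Then $X$ is holomorphically rigid.
\end{maintheorem}

The bound does not depend on the dimension. Since the cone polarized by $-pK_Y$ has index $1/p$, we obtain:

\begin{corA}
Let $Y$ be a klt Fano variety with $\alpha=\alpha(Y)>1$. Then the cone $\Spec\bigoplus_{k\geq0}H^0(Y,-kpK_Y)$ is holomorphically rigid for every integer $p\geq31(\alpha+1)^{3/2}/(\alpha-1)^2$. If $\alpha\geq1000$, this holds for every $p\geq1$.
\end{corA}

Fano varieties with very large $\alpha$-invariant are constructed in \cite{To}. The number $1$ in the Main Theorem is optimal: there are Fano cones with $\alpha(X)=1$ and arbitrarily small index that have transcendental automorphisms (Example \ref{sharp}). For Pham-Brieskorn rings and their Veronese subrings we deduce:

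\begin{corB}
Let $n\geq2$ and $a_0,\dots,a_n\geq2$. Put $a=\max a_i$, $d=\operatorname{lcm}(a_0,\dots,a_n)$ and $r=d\big(\sum 1/a_i-1\big)$, and assume that $r>0$.
\begin{enumerate}
\item[(a)] Suppose that $r<d/a^2$, or that the $a_i$ are pairwise coprime and $r<d/a$. Then $\Spec (B_{a_0,\dots,a_n})^{(p)}$ is holomorphically rigid for all large $p$ prime to $d$.
\item[(b)] If the $a_i$ are pairwise coprime and $1000\,r^3\leq d/a$, then the group of holomorphic automorphisms of $X_{a_0,\dots,a_n}$ is $\C^*$. Such tuples exist for every $n\geq4$.
\end{enumerate}
\end{corB}

We know of no earlier example of a holomorphically rigid Fano cone of dimension at least three. Two limitations should be stated. First, we do not settle the algebraic conjecture. Algebraic rigidity was already known for $\alpha>1$, and what is new here is the exclusion of transcendental maps. Second, we expect that $\alpha(X)>1$ suffices on its own, but we have not been able to remove the bound on $r$.

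Here is the idea of the proof. Let $\phi$ be a transcendental automorphism, and let $L$ be the image of a large ball, reaching distance $M$ from the vertex. Let $W$ be the smallest image of a ball that contains the ball of radius $M^\theta$, where $\theta<1$. We show that $W$ contains $\lambda\cdot L$ for all $|\lambda|\leq1$. This comes from the maximum principle in the variable $\lambda$, applied to the Riemann sphere with three discs removed around $0$, $1$ and $\infty$. Hence $L$ lies in the largest balanced subset of $W$. The gauge of that subset is a singular positive metric on the polarization, and it takes the place of the missing linear system. The condition $\alpha>1$ makes the balanced set too thin at distance $M$ to contain $L$.

Section \ref{prelim} sets up Fano cones and the pluripotential theory that we need. Section \ref{reductions} reduces the Main Theorem to the exclusion of transcendental automorphisms, and estimates such an automorphism on well-chosen balls. Section \ref{proof} proves the Main Theorem. Section \ref{PB} proves Corollary B and gives the examples.

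\section*{Assumptions, Conventions and Notation}

\begin{itemize}
\item The base field is $\C$, and varieties are irreducible and reduced.
\item A function on a complex space is \textit{psh} (plurisubharmonic) if it is upper semicontinuous and its pullback to each holomorphic disc is subharmonic or identically $-\infty$.
\item For a form $\eta$ of type $(k,0)$ we write $|\eta|^2=i^{k^2}\eta\wedge\bar\eta$.
\item The letter $A$ denotes a positive constant which may change from line to line. It may depend on the cone, on the automorphism under study and on a fixed exponent $c$. It never depends on the parameters $s$, $b$, $\delta$, $k$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Fano cones}\label{cones}

\begin{nothing}\label{setup}
Let $\C^*$ act on $\C^m$ by $\lambda\cdot z=(\lambda^{w_1}z_1,\dots,\lambda^{w_m}z_m)$, where the $w_i$ are positive integers, and let $E=\sum w_iz_i\partial/\partial z_i$. A \textit{cone} is an invariant normal closed subvariety $X=\Spec B\subseteq\C^m$. We always assume $n=\dim X\geq2$. A cone is contractible.

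Define $u(z)$ for $z\neq0$ by requiring $e^{-u(z)}\cdot z$ to lie on the Euclidean unit sphere, and put $u(0)=-\infty$. Then $u$ is smooth away from $0$ and \textit{log-homogeneous}, that is, $u(\lambda\cdot z)=u(z)+\log|\lambda|$. Its Levi form has $E$ in its kernel and is positive on the complex tangent spaces of the sphere. So $u$ is psh, and $dd^ce^{2u}$ is a K\"ahler form on $\C^m\setminus\{0\}$. We put
$$K_s=\{x\in X: u(x)\leq s\},\qquad \Sigma=\{x\in X:0\leq u(x)\leq1\}.$$
If $v$ is psh on $X$, restriction to orbit closures shows that $\max_{K_s}v$ is attained on $\{u=s\}$ and is a convex function of $s$.
\end{nothing}

\begin{definition}
The cone $X$ is a \textit{Fano cone of index $r$} if, for some $q\geq1$, there is a nowhere vanishing algebraic $q$-canonical form $\Omega$ on $X_{\rm reg}$, homogeneous of weight $qr$, such that the measure $\mu=|\omega|^2$ is finite on compact subsets of $X$. Here $\omega$ is any local $q$-th root of $\Omega$.

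The finiteness of $\mu$ means that $X$ is klt. We have $\mu(K_s)=e^{2rs}\mu(K_0)$, and hence $r>0$.
\end{definition}

\begin{definition}\label{alpha}
Let $\mathcal H$ be the set of log-homogeneous psh functions $H$ on $X\setminus\{0\}$ with $\sup(H-u)=0$. We define
$$\alpha(X)=\sup\Big\{\alpha>0\ :\ \sup_{H\in\mathcal H}\int_\Sigma e^{-2\alpha rH}\,d\mu<\infty\Big\}.$$
The functions $rH$ are the normalized singular positive metrics on the log anticanonical class of $\Proj B$. So $\alpha(X)$ is Tian's invariant \cite{Ti} of this log Fano pair, as in \cite{BBEGZ}. It is the analytic form of the global log canonical threshold (see \cite{DK} and Demailly's appendix to \cite{CS}). We use only the analytic definition.
\end{definition}

\subsection{Three analytic lemmas}

From now on $X$ is a Fano cone of index $r$.

\begin{lemma}\label{mean}
For every psh function $v$ on $X$, every $s\geq0$ and every $0<\delta\leq\frac12$,
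$$\max_{K_s}v\ \leq\ \frac12\log\int_{\{|u-s|<\delta\}}e^{2v}\,d\mu+A\log\frac1\delta ,$$
where $A$ is independent of $v$.
\end{lemma}

\begin{proof}
Replacing $v$ by $v(e^s\cdot x)$ and using $e^{-2rs}\leq1$, we may assume $s=0$. Pull everything back to a resolution of $X$, and cover the compact set $\{u=0\}$ by finitely many charts. In each of them $\mu$ dominates $e^{2g}$ times Lebesgue measure, where $g=\frac1q\log|h|$ for a non-zero holomorphic function $h$.

Every point $x$ with $u(x)=0$ is the centre of a coordinate ball of radius $\delta/A$ contained in $\{|u|<\delta\}$. The mean of $g$ over a ball is convex in the logarithm of the radius, so its mean over this ball is at least $-A\log(1/\delta)$, uniformly in $x$. Hence $2v(x)$ is at most the mean of $2v+2g$ plus $A\log(1/\delta)$. Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{core}
Let $\psi$ be a psh exhaustion function on $X$ such that $m(b)=\max_{K_b}\psi$ is strictly increasing. Put
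$$W_b=\{x\in X:\ \psi(\lambda\cdot x)<m(b)\ \text{ for all }|\lambda|\leq1\}.$$
If $0\leq c<(\alpha(X)-1)r$, then $\int_{W_b}e^{2cu}\,d\mu\leq A\,e^{2(r+c)b}$ for all $b\in\R$.
\end{lemma}

\begin{proof}
For $x\neq0$, let $e^{-H(x)}$ be the radius of the largest open disc centred at $0$ on which $\psi(\lambda\cdot x)<m(b)$. The function $\psi(\lambda\cdot x)$ is psh in $(x,\lambda)$, so this is the Hartogs radius of a pseudoconvex open set. By Hartogs' theorem $H$ is psh. It is log-homogeneous, and $W_b\setminus\{0\}=\{H<0\}$.

The set $W_b$ contains $\{u<b\}$, and it omits a point of $\{u=b\}$ at which $\psi=m(b)$. Therefore $H+b\in\mathcal H$. Integrating first along the orbits of $\R_{>0}$, we get
$$\int_{W_b}e^{2cu}\,d\mu=A\int_\Sigma e^{-2(r+c)(H-u)}\,d\mu\leq A\,e^{2(r+c)b}\int_\Sigma e^{-2(r+c)(H+b)}\,d\mu .$$
The last integral is bounded because $r+c<\alpha(X)r$.
\end{proof}

\begin{lemma}\label{potential}
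There are a dense Zariski open set $X^\circ\subseteq X_{\rm reg}\setminus\{0\}$ and a psh function $u_0$ on $X^\circ$ such that $u_0-u$ is bounded and
$$|\iota_E\omega|^2\leq A\,e^{2ru}(dd^cu_0)^{n-1}\quad\text{on }X^\circ .$$
\end{lemma}

\begin{proof}
Suppose first that $X\setminus\{0\}$ is smooth, which is the only case needed for Corollary B. The forms $e^{-2ru}|\iota_E\omega|^2$ and $(dd^cu)^{n-1}$ are both $\C^*$-invariant volume forms on the bundle $TX/\C E$. Their ratio is therefore bounded, and $u_0=u$ works.

In general we use the following theorem \cite[Theorem 4.1]{EGZ}. Let $\vartheta$ be a smooth closed semipositive $(1,1)$-form on a compact K\"ahler manifold of dimension $l$, and let $\nu$ be a measure of mass $\int\vartheta^l>0$ with density in $L^{1+\eps}$ for some $\eps>0$. Then $(\vartheta+dd^c\varphi)^l=\nu$ for some bounded $\vartheta$-psh function $\varphi$.

Let $\pi:X\setminus\{0\}\to Y=\Proj B$ be the quotient map. Choose $f_0,f_1,\ldots\in B$ of one degree $\ell$ which embed $Y$ in a projective space, and put $u_1=\frac1{2\ell}\log\sum|f_i|^2$. Then $u_1-u$ is bounded, and $dd^cu_1=\pi^*\vartheta$ for a multiple $\vartheta$ of the Fubini--Study form.

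Over a dense open subset of $Y$, the map $\pi$ is a submersion of manifolds and $e^{-2ru_1}|\iota_E\omega|^2=\pi^*\nu$ for a volume form $\nu$. The mass of $\nu$ is finite because $\mu(\Sigma)$ is. On $\{f_i\neq0\}$, the form $\nu$ is a smooth positive multiple of the measure defined by the rational pluricanonical form $(\iota_E\omega)^{q\ell}/f_i^{qr}$. On a log resolution of $Y$, its density is thus locally comparable to a product of powers of the moduli of the coordinates. Such a density is in $L^{1+\eps}$ as soon as it is integrable. Apply the quoted theorem on this resolution to a constant multiple of $\nu$, and put $u_0=u_1+\varphi\circ\pi$.
\end{proof}

\section{Reductions}\label{reductions}

\subsection{Reduction to transcendental automorphisms}

The next lemma rests on the standard device of taking the extreme homogeneous components of a derivation (see \cite{Fr}).

\begin{lemma}\label{graded}
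If every holomorphic automorphism of $X$ is algebraic, then $X$ is holomorphically rigid.
\end{lemma}

\begin{proof}
First, $B$ has no locally nilpotent derivation $D\neq0$. Otherwise choose a non-constant $f\in\ker D$, and $g\in B$ with $Dg\neq0=D^2g$. The map $x\mapsto\exp(e^{f(x)}D)(x)$ is a holomorphic automorphism. It pulls $g$ back to $g+e^fDg$, so it is not algebraic.

Now let $\phi$ be an automorphism and let $\xi=\phi^{-1}_*E$, a diagonalizable derivation of $B$. Its highest homogeneous component would be locally nilpotent if it had positive degree, and so would its lowest if it had negative degree. Hence $\xi$ has degree $0$.

Choose a homogeneous eigenvector $f$ of $\xi$ of positive degree, and $\kappa\in\C$ such that $\xi'=\xi-\kappa E$ kills $f$. If $\xi'\neq0$, then $\xi'g=\kappa'g$ for some $g\neq0$ and $\kappa'\neq0$. The automorphism $x\mapsto\exp(f(x)\xi')(x)$ then pulls $g$ back to $e^{\kappa'f}g$, which is again impossible. So $\xi=\kappa E$. Since $\xi$ and $E$ have the same eigenvalues, $\kappa=1$.
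\end{proof}

\begin{nothing}\label{notation}
Until the end of Section \ref{proof}, we fix a holomorphic automorphism $\phi$ of $X$ that is not algebraic. By normality, $\phi^*\Omega/\Omega$ extends to a nowhere vanishing holomorphic function on $X$. As $X$ is contractible, this function is $e^{qj}$ with $j$ holomorphic, and $\phi^*\mu=|e^j|^2\mu$. Put
$$N(s)=\max_{K_s}u\circ\phi,\qquad T(s)=\max_{K_s}|j|,\qquad T^+(s)=\max_{K_s}\re j .$$
These functions are convex and non-decreasing. If $N(s)$ were $O(s)$, Cauchy's inequalities would leave only finitely many homogeneous components in each $z_i\circ\phi$, and $\phi$ would be algebraic. By convexity, it follows that
\begin{equation}\label{superlinear}
N(s)/s\to\infty\qquad(s\to\infty).
\end{equation}
Since $\phi$ is injective, $\int_{K_s}|e^j|^2d\mu\leq\mu(K_{N(s)})$. Lemma \ref{mean} therefore gives
\begin{equation}\label{volume}
T^+(s)\leq rN(s+\delta)+A\log\tfrac1\delta\qquad(s\geq0,\ 0<\delta\leq\tfrac12).
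\end{equation}
Finally, put $\psi=u\circ\phi^{-1}$. Since $u$ has no local maximum on $X$, the convex function $m(b)=\max_{K_b}\psi$ is strictly increasing. In particular
\begin{equation}\label{mlinear}
m(b)\geq b/A\quad\text{for large }b.
\end{equation}
From now on $W_b$ denotes the set of Lemma \ref{core} for this $\psi$.
\end{nothing}

\subsection{The choice of radii}

We work at a form of the P\'olya peaks of value distribution theory. Let
$$Q(s)=\max\{N(s),\,T(s)/2r\}.$$

\begin{lemma}\label{peaks}
There are sequences $s_k\to\infty$ and $\rho_k>0$ with the following properties, where $Q_k=Q(s_k)$ and $s_k(x)=s_k+x/\rho_k$.
\begin{enumerate}
\item[\rm(a)] $\limsup_k Q(s_k(x_k))/Q_k\leq e^x$ whenever $x_k\to x\in\R$.
\item[\rm(b)] $\rho_k\leq Q_k$, and $s_k+1/\rho_k=o(Q_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s_*\geq0$ with $Q(s_*)\geq1$. For $\eta>0$, consider a point at which $Q(s)^{-1/k}+\eta s$ attains its minimum on $[s_*,\infty)$. As $\eta\to0$ the minimum tends to $0$, so this point tends to infinity. Choose $\eta\leq1/k$ for which such a point $s_k$ exceeds $s_*+k$, and put $\rho_k=k\eta\,Q_k^{1/k}\leq Q_k$. Minimality says that
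\begin{equation}\label{touch}
Q(s_k(x))\leq Q_k\,(1-x/k)^{-k}\qquad\text{if }x<k\text{ and }s_k(x)\geq s_* .
\end{equation}
If $s_k(x)<s_*$, then $Q(s_k(x))\leq Q(s_*)=o(Q_k)$. This proves (a).

Equality holds in \eqref{touch} at $x=0$, so the convex function $Q$ has derivative $\rho_kQ_k$ at $s_k$. Hence $\rho_kQ_k\geq(Q_k-Q(s_*))/s_k$, and $1/\rho_k=O(s_k)$. Now (b) follows from \eqref{superlinear}.
\end{proof}

We put $\delta_k=Q_k^{-2}$. Then $\rho_k\delta_k\to0$ and $\log(1/\delta_k)=o(Q_k)$. The next lemma is a Wiman--Valiron type comparison between $|j|$ and $\re j$.

\begin{lemma}\label{jacobian}
Let $x_k\geq0$ and $x_k\to x\in\R$. Then
\begin{enumerate}
\item[\rm(a)] $T(s_k(x_k))\leq T^+(s_k(x_k))+o(Q_k)$;
\item[\rm(b)] $T(s_k(x_k))\leq(re^x+o(1))\,Q_k$;
\item[\rm(c)] $N(s_k)=Q_k$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_k\in K_{s_k(x_k)}$ at which $|j|$ is maximal, and consider the entire functions
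$$F_k(\zeta)=j(e^{\zeta/\rho_k}\cdot y_k)/Q_k .$$
By Lemma \ref{peaks}(a) they form a normal family, and every limit $F$ satisfies $|F(\zeta)|\leq2re^{x+\re\zeta}$. By Liouville's theorem $F(\zeta)=F(0)e^\zeta$. So there is a real $\tau$ with $F(i\tau)=|F(0)|$. The point $e^{i\tau/\rho_k}\cdot y_k$ lies in $K_{s_k(x_k)}$, which gives (a) along the subsequence converging to $F$. Every subsequence contains such a subsequence, so (a) holds.

Part (b) follows from (a), from \eqref{volume} with $\delta=\delta_k$, and from Lemma \ref{peaks}(a). In particular $T(s_k)/2r<Q_k$ for large $k$, which gives (c).
\end{proof}

\subsection{Small rotations}

We now estimate how far $\phi(K_s)$ can be moved by the $\C^*$-action before it leaves the image of a slightly larger ball.

\begin{lemma}\label{small}
There is a constant $A$ with the following property. Let $s$ be large, let $0<\delta\leq\frac12$, and let $\zeta\in\C$ satisfy
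$$\log\frac1{|\zeta|}\ \geq\ rN(s+3\delta)+T(s+\delta)+A\Big(s+\log N(s+3\delta)+\log\frac1\delta\Big).$$
Then $e^\zeta\cdot\phi(K_s)\subseteq\phi(K_{s+\delta})$.
\end{lemma}

\begin{proof}
Put $s'=s+\delta$ and $N=N(s'+2\delta)$. Let $\xi=\phi^{-1}_*E$, the vector field whose flow is $x\mapsto\phi^{-1}(e^\zeta\cdot\phi(x))$. The functions $\xi z_i$ are holomorphic on $X$, and
$$(\xi z_i)\,\phi^*\omega=dz_i\wedge\phi^*(\iota_E\omega)\quad\text{on }X_{\rm reg}.$$
Let $v=u_0\circ\phi$ and $\beta=dd^ce^{2(u-s')}$. On the shell $\{|u-s'|<2\delta\}$ we have $dd^c|z_i|^2\leq e^{As}\beta$. By Lemma \ref{potential}, outside a proper analytic subset of this shell,
\begin{equation}\label{pointwise}
|e^j\,\xi z_i|^2\,\mu\ \leq\ e^{2rN+As}\,\beta\wedge(dd^cv)^{n-1}.
\end{equation}

We bound the mass of the right side by the Chern--Levine--Nirenberg argument, on a resolution of $X$. Since $\phi$ is proper and $s$ is large, $0\leq v\leq2N$ on the shell, so $v$ extends there to a bounded psh function. For $1\leq l\leq n$ let
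$$S_l=\big\{|u-s'|<\delta+(l-1)\delta/n\big\},\qquad I_l=\int_{S_l}\beta^l\wedge(dd^cv)^{n-l}.$$
For $l<n$, choose a cut-off function $\chi\geq0$, depending only on $u$, equal to $1$ on $S_l$ and compactly supported in $S_{l+1}$, with $dd^c\chi\leq A\delta^{-2}\beta$. Integration by parts gives
$$I_l\leq\int v\,dd^c\chi\wedge\beta^l\wedge(dd^cv)^{n-l-1}\leq A\delta^{-2}N\,I_{l+1}.$$
By homogeneity $I_n\leq A$. Hence $I_1\leq A(\delta^{-2}N)^{n-1}$.

Now integrate \eqref{pointwise} over $S_1$, apply Lemma \ref{mean} to $\log|e^j\xi z_i|$, and use $|e^{-j}|\leq e^{T(s')}$ on $K_{s'}$. We obtain
$$\max_{K_{s'}}\log|\xi z_i|\leq rN+T(s')+A\big(s+\log N+\log\tfrac1\delta\big).$$
This bounds the Euclidean speed of the flow of $\xi$ inside $K_{s'}$. The Euclidean distance from $K_s$ to $\{u=s'\}$ is at least $\delta$. After enlarging $A$, a trajectory starting in $K_s$ therefore stays in $K_{s'}$ for all times in the segment $[0,\zeta]$.
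\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{From small rotations to all rotations}

The following proposition is the heart of the proof. It makes no assumption on $\alpha(X)$.

\begin{proposition}\label{rotation}
Let $0<t<1$ satisfy $8e\,r\,t<(1-t^2)^2$, and let $\theta>1-t^2$. Then there is $\eps>0$ such that
$$\phi(K_{s_k(\eps)})\subseteq W_{\theta Q_k}\quad\text{for all large }k.$$
\end{proposition}

\begin{proof}
Put
$$\beta_\pm=(1\mp t)^{-2},\qquad \ell_\pm=\frac{\log\beta_\pm}{\beta_\pm},\qquad \gamma=\beta_+-\beta_-=\frac{4t}{(1-t^2)^2}.$$
Then $\ell_-<0<\ell_+$, and the hypothesis on $t$ reads $2er<1/\gamma$. The inequality $\log\beta\leq2(\sqrt\beta-1)$ gives
$$\ell_\pm+\frac1{\beta_\pm}\leq2(1\mp t)-(1\mp t)^2=1-t^2 .$$
We can therefore fix $\eps>0$ such that
\begin{equation}\label{eps}
\ell_\pm+\frac{e^{2\eps}}{\beta_\pm}<\theta\qquad\text{and}\qquad 2re^{1+2\eps}<\frac1\gamma .
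\end{equation}

For large $k$, let $U_k\subset\C$ be the compact region bounded by the three circles
$$\Gamma_\pm=\{|\lambda|=e^{\ell_\pm Q_k}\},\qquad \Gamma_1=\{|\lambda-1|=e^{-Q_k/\gamma}\}.$$
On $\C\setminus\{0,1\}$ define
\begin{align*}
h_k(\lambda)&=2\eps-\frac{\beta_-\log|\lambda|+\gamma\log|\lambda-1|}{Q_k},\\
\Psi_k(\lambda)&=\max\big\{\psi(\lambda\cdot\phi(y)):\ y\in K_{s_k(h_k(\lambda))}\big\}.
\end{align*}
The function $h_k$ is harmonic, so locally $s_k(h_k(\lambda))=\re g(\lambda)$ with $g$ holomorphic. Then
$$\Psi_k(\lambda)=\max_{y\in K_0}\psi\big(\lambda\cdot\phi(e^{g(\lambda)}\cdot y)\big),$$
which shows that $\Psi_k$ is continuous and subharmonic. We claim that $\Psi_k<m(\theta Q_k)$ on $\partial U_k$ for large $k$.

\emph{The circles $\Gamma_\pm$.} Here $h_k$ tends uniformly to $2\eps-\beta_\pm\ell_\pm=2\eps-\log\beta_\pm$. For $y\in K_{s_k(h_k(\lambda))}$, Lemma \ref{peaks}(a) and \eqref{eps} give
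$$u(\lambda\cdot\phi(y))\leq\Big(\ell_\pm+\frac{e^{2\eps}}{\beta_\pm}+o(1)\Big)Q_k<\theta Q_k .$$
The claim follows because $m$ is strictly increasing.

\emph{The circle $\Gamma_1$.} Here $h_k$ tends uniformly to $1+2\eps$, and $\lambda=e^\zeta$ with $|\zeta|\leq2e^{-Q_k/\gamma}$. We apply Lemma \ref{small} with $s=s_k(h_k(\lambda))$ and $\delta=\delta_k$. By Lemmas \ref{peaks} and \ref{jacobian}(b), the lower bound that it requires for $\log(1/|\zeta|)$ is at most $(2re^{1+2\eps}+o(1))Q_k$. By \eqref{eps} this requirement is met. Hence $\lambda\cdot\phi(K_s)\subseteq\phi(K_{s+\delta_k})$, which means that
$$\Psi_k(\lambda)\leq s+\delta_k=o(Q_k).$$
The claim follows from \eqref{mlinear}.

By the maximum principle, $\Psi_k<m(\theta Q_k)$ on all of $U_k$. Now fix $y\in K_{s_k(\eps)}$. We have shown that
\begin{equation}\label{inside}
\psi(\lambda\cdot\phi(y))<m(\theta Q_k)
\end{equation}
at every $\lambda\in U_k$ with $h_k(\lambda)\geq\eps$. For large $k$ this includes every $\lambda\in U_k$ with $|\lambda|\leq1$, since there $h_k\geq2\eps-\gamma\log2/Q_k$. It also includes the circles $\Gamma_-$ and $\Gamma_1$. The left side of \eqref{inside} is subharmonic in $\lambda\in\C$, so \eqref{inside} holds inside these two circles as well. Thus it holds for all $|\lambda|\leq1$, and $\phi(y)\in W_{\theta Q_k}$.
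\end{proof}

\subsection{The volume estimate}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{graded}, it suffices to derive a contradiction from the existence of $\phi$ as in \ref{notation}. Since $8e\sqrt2<31$, the hypothesis on $r$ gives $8e\,r\,t<(1-t^2)^2$ for $t=\sqrt{2/(\alpha+1)}$. This inequality persists when $t$ is slightly increased. Proposition \ref{rotation} therefore applies with some
\begin{equation}\label{theta}
\theta<1-\frac2{\alpha+1}=\frac{\alpha-1}{\alpha+1}.
\end{equation}

Let $0\leq c<(\alpha-1)r$, and consider the psh function $v=\re j+c\,u\circ\phi$. For large $k$ we have $s_k+\delta_k\leq s_k(\eps)$. The change of variables formula, Proposition \ref{rotation} and Lemma \ref{core} give
$$\int_{K_{s_k+\delta_k}}e^{2v}\,d\mu=\int_{\phi(K_{s_k+\delta_k})}e^{2cu}\,d\mu\leq\int_{W_{\theta Q_k}}e^{2cu}\,d\mu\leq A\,e^{2(r+c)\theta Q_k}.$$
By Lemma \ref{mean},
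\begin{equation}\label{NF}
\re j+c\,u\circ\phi\ \leq\ \big((r+c)\theta+o(1)\big)Q_k\qquad\text{on }K_{s_k}.
\end{equation}
Taking $c=0$ and using Lemma \ref{jacobian}(a), we find $T(s_k)\leq(r\theta+o(1))Q_k$. By Lemma \ref{jacobian}(c), there is a point of $K_{s_k}$ at which $u\circ\phi=Q_k$. Evaluate \eqref{NF} at this point, divide by $Q_k$ and let $k\to\infty$. The result is
$$c-r\theta\leq(r+c)\theta .$$
Letting $c\to(\alpha-1)r$ gives $\alpha-1\leq(\alpha+1)\theta$, which contradicts \eqref{theta}.
\end{proof}

\begin{remark}\label{thousand}
For $\alpha\geq1000$ we have $(\alpha-1)^2/(\alpha+1)^{3/2}\geq0.99\sqrt\alpha$, and $0.99\sqrt{1000}>31$. So the Main Theorem applies whenever $\alpha(X)\geq1000\max(1,r^2)$.

The cone in Corollary A is klt, has index $1/p$ and has $\alpha$-invariant $\alpha(Y)$. Both assertions of that corollary follow.
\end{remark}

\section{Pham-Brieskorn Hypersurfaces and Examples}\label{PB}

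\subsection{Proof of Corollary B}

Let $X=X_{a_0,\dots,a_n}$, with weights $w_i=d/a_i$ and with $a,d,r$ as in Corollary B. The form $\omega=x_0^{1-a_0}dx_1\wedge\dots\wedge dx_n$ is regular and nowhere zero on the manifold $X\setminus\{0\}$, and has weight $r>0$. So $X$ is a Fano cone of index $r$. Estimates of the following kind are due to Boyer, Galicki and Koll\'ar \cite{BGK}. We include a proof in the form that we need.

\begin{lemma}\label{alphaPB}
We have $\alpha(X)\geq d/(a^2r)$. If the $a_i$ are pairwise coprime, then $\alpha(X)\geq d/(ar)$.
\end{lemma}

\begin{proof}
We use the uniform form of Skoda's theorem \cite{Ze}. If a family of psh functions on a manifold is compact in $L^1_{\rm loc}$ and has all Lelong numbers at most $\kappa$, then for $\tau<1/\kappa$ the integrals of $e^{-2\tau H}$ over a fixed compact set are uniformly bounded. The family $\mathcal H$ is compact because $X\setminus\{0\}$ is connected.

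Let $H\in\mathcal H$, and let $x\in X$ be a point with $x_i\neq0$. The projection $X\to\C^n$ that forgets $x_i$ has degree $a_i$ and is \'etale at $x$. The sum of $H$ over its fibres is a psh function on $\C^n$, bounded above by $(a_i/\min_l w_l)\log^+|z|+A$. Its Lelong numbers are therefore at most $a_i/\min_l w_l\leq a^2/d$. The same bound then holds for $H$ at $x$, which proves the first claim.

Suppose that the $a_i$ are pairwise coprime. The Galois group of the covering
$$X\to V=\{y_0+\dots+y_n=0\},\qquad y_i=x_i^{a_i},$$
is then the group of $d$-th roots of unity in $\C^*$. Hence $d\cdot H$ descends to a psh function $h$ on $V\cong\C^n$ that is log-homogeneous for the usual scaling. Its Lelong numbers are at most $1$. The image of $\mu$ on $V$ is a constant times $\prod|y_i|^{-2(1-1/a_i)}$ times Lebesgue measure.

Let $\tau<1/a$, and choose conjugate exponents $P,P'$ with $a<P<1/\tau$. On compact subsets of $V\setminus\{0\}$, the functions $e^{-2\tau h}$ are bounded in $L^P$. The density above lies in $L^{P'}$ there, because the hyperplanes $\{y_i=0\}$ cross normally and $(1-1/a)P'<1$. H\"older's inequality bounds $\int_\Sigma e^{-2\tau dH}d\mu$ uniformly, which proves the second claim.
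\end{proof}

\begin{proof}[Proof of Corollary B]
(a) By Lemma \ref{alphaPB}, $\alpha(X)>1$. If $p$ is prime to $d$, the $p$-th roots of unity act freely on $X\setminus\{0\}$, and $\omega^p$ descends to the quotient $\Spec(B_{a_0,\dots,a_n})^{(p)}$. Divide the grading of this quotient by $p$. It becomes a Fano cone of index $r/p$. Its log-homogeneous psh functions are $p$ times those of $X$, so it has the same $\alpha$-invariant as $X$. The Main Theorem applies once $p$ is large.

(b) By Lemma \ref{alphaPB}, $\alpha(X)\geq1000r^2$, and $r$ is a positive integer. By Remark \ref{thousand}, every holomorphic automorphism of $X$ is graded. If a monomial $\prod x_l^{k_l}$ has degree $w_i$, then reducing modulo $a_l$ shows that $a_l\mid k_l$ for $l\neq i$. Since $w_i<d$, the monomial is $x_i$. A graded automorphism is therefore diagonal, $x_i\mapsto c_ix_i$, with all the $c_i^{a_i}$ equal. After composing it with an element of $\C^*$, we may assume $c_i^{a_i}=1$. It then lies in the Galois group considered above, hence in $\C^*$.

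For the existence statement we use Sylvester's sequence, as in \cite{BGK}. Let $b_0=2$ and $b_n=b_0\cdots b_{n-1}+1$, so that $\sum_{i<n}1/b_i=1-1/(b_n-1)$. The tuple $(b_0,\dots,b_{n-1},b_n-2)$ is pairwise coprime and has $r=1$ and $d/a=b_n-1$. For $n\geq4$ this is at least $1806$. The case $n=4$ is $(2,3,7,43,1805)$.
\end{proof}

\subsection{Two examples}

\begin{example}\label{sharp}
Let $p$ be odd. Let $G\subset{\rm GL}_2(\C)$ be generated by $(z_1,z_2)\mapsto(iz_1,-iz_2)$, by $(z_1,z_2)\mapsto(z_2,-z_1)$, and by the scalar $p$-th roots of unity. Then $\C^2/G$ is a Fano cone of index $1/p$, which for $p=1$ is $X_{2,3,3}$. Its base is $\mathbb P^1$ with three points of coefficient $\frac12$, so its $\alpha$-invariant is $1$. With $h=(z_1z_2)^p$, the transcendental automorphism $(z_1,z_2)\mapsto(e^hz_1,e^{-h}z_2)$ commutes with $G$ and descends to the quotient. Hence no bound on the index can make up for replacing $\alpha(X)>1$ by $\alpha(X)\geq1$.
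\end{example}

\begin{example}\label{cubic}
In the coordinates $v=x_0+x_1$, $y=x_0-x_1$, $v'=x_2+x_3$, $y'=x_2-x_3$, the rigid threefold $X_{3,3,3,3}$ has the equation
$$v^3+v'^3+3(vy^2+v'y'^2)=0 .$$
The vector field $v'y'\,\partial_y-vy\,\partial_{y'}$ is tangent to it. This field fixes $v,v'$ and is linear in $(y,y')$, so it is complete. Its time-one map pulls $y$ back to
$$y\cos\sqrt{vv'}+v'y'\,\frac{\sin\sqrt{vv'}}{\sqrt{vv'}},$$
and is not algebraic. So the holomorphically rigid Pham-Brieskorn hypersurfaces form a strictly smaller class than the rigid ones. Determining this class completely remains open.
\end{example}

\end{document}
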